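# A perceptron proof of the Kawase–Sumita theorem on randomized robust optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawase and Sumita showed how to find an $(\alpha-\varepsilon)$-approximate max–min distribution for $n$ nonnegative objectives, given an $\alpha$-approximation algorithm for weighted sums of the objectives and of their truncations. Their method makes $O(n^2\ln n/(\alpha\varepsilon^3\gamma))$ calls, where $\gamma\le1$ measures the quality of the truncations. We prove a stronger guarantee by expanding one square and summing. The ratio becomes $(1-\varepsilon)\alpha$, the number of calls becomes $\lceil n^2/\varepsilon^2\rceil$, and truncations are not needed. The proof uses no external result.

## 1. The theorem

Let $\mathcal I$ be a finite family of feasible sets. Let $f_1,\dots,f_n:\mathcal I\to\mathbb R_{\ge0}$, with $n\ge2$. For a probability distribution $p$ on $\mathcal I$, write $f_k(p)=\sum_Xp_Xf_k(X)$, and let

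$$\nu=\max_p\ \min_k f_k(p).$$

As in [1], we assume that no $f_k$ vanishes on all of $\mathcal I$, so $\nu>0$. Throughout, $\alpha,\gamma\in(0,1]$ and $\varepsilon\in(0,1)$.

An *$\alpha$-oracle* for $f_1,\dots,f_n$ takes a probability vector $q$ and returns an $X\in\mathcal I$ with

$$\sum_jq_jf_j(X)\ \ge\ \alpha\max_{Y\in\mathcal I}\sum_jq_jf_j(Y).$$

By rescaling, we may query any nonzero vector $q\ge0$.

A function $g$ is an *$(\eta,\gamma)$-reduction* of $f$ if $g\le\min\{f,\eta\}$, and $g(X)=f(X)$ whenever $g(X)\le\gamma\eta$. The main theorem of [1] for general objectives is the following.

**Theorem A** (Kawase and Sumita [1, Theorem 4.2]). *For each $\eta>0$, let $f_k^\eta$ be an $(\eta,\gamma)$-reduction of $f_k$, and let $f_k^\infty=f_k$. Suppose that for every $\eta\in(0,\infty]$ there is an $\alpha$-oracle for $f_1^\eta,\dots,f_n^\eta$ with running time $\theta$. Then a distribution $p$ with $\min_kf_k(p)\ge(\alpha-\varepsilon)\nu$ can be computed in time*

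$$O\!\left(\frac{n^2\ln n}{\alpha\varepsilon^3\gamma}\,\theta\right).$$

As in [1], the cost $\theta$ of a call absorbs evaluating the objectives at the answer and $O(n)$ arithmetic operations. We prove the following.

**Theorem B.** *Given an $\alpha$-oracle for $f_1,\dots,f_n$, a distribution $p$ with $\min_kf_k(p)\ge(1-\varepsilon)\alpha\nu$ can be computed with $\lceil n^2/\varepsilon^2\rceil$ calls. Each call is accompanied by one evaluation of the objectives and $O(n)$ arithmetic operations.*

Theorem B implies Theorem A. It uses only the oracle for $\eta=\infty$, its ratio is at least $\alpha-\varepsilon$, and its bound on the number of calls is smaller by a factor of order $\ln n/(\alpha\varepsilon\gamma)$.

Section 3 is the complete proof. The statement in [1] also names a particular multiplicative weights iteration that achieves the bound. To cover that clause too, the appendix verifies that iteration with its original parameters.

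## 2. Previous proofs, and what is new

The difficulty is that $\nu$ is unknown and the values $f_k(X)/\nu$ can be arbitrarily large. An ordinary regret bound therefore gives only pseudo-polynomial time. There are four known ways around this.

**Truncation.** Kawase and Sumita [1] estimate $\nu$ within a factor $n/\alpha$ and truncate the objectives. They show, using the minimax theorem, that truncation nearly preserves $\nu$. They then prove a multiplicative weights regret bound and balance three errors. This takes a proposition and three lemmas.

**Width-independent multiplicative weights.** The covering program

$$\min\Big\{\sum_Xx_X:\ x\ge0,\ \ \sum_Xx_Xf_k(X)\ge1\text{ for all }k\Big\}$$

has value $1/\nu$, so the methods of Garg and Könemann [2] and Khandekar [3] apply. The approximate-oracle version of Elbassioni, Mehlhorn and Ramezani [4, §2.1] gives ratio $\alpha/(1+4\varepsilon)$ with $n\lceil\varepsilon^{-2}\ln n\rceil$ calls, for $\varepsilon\le1/2$.

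This is the simplest earlier route to Theorem A that I know. A proof of this kind has four parts:

1. an upper bound on an exponential potential;
2. a lower bound on it, through a constraint that is still active in the last round;
3. logarithmic estimates that combine these bounds and control the errors;
4. a separate counting argument for termination.

**Resource sharing.** Jansen's Lagrangian decomposition algorithm [5] gives ratio $(1-\varepsilon)\alpha$ with $O(n(\ln n+\varepsilon^{-2}\ln\varepsilon^{-1}))$ calls. Its analysis is longer.

**The ellipsoid method.** One can use the oracle for approximate separation in the dual program, following Carr and Vempala [6]. See [7] for max–min lotteries and [8] for leximin lotteries.

**What is new.** The contribution is the algorithm and proof in Section 3. A single telescoping quadratic inequality gives both the approximation ratio and the number of rounds, replacing all four parts listed above. There is no truncation, estimate of $\nu$, minimax theorem, exponential or logarithm. There is no termination argument, and there are no error terms to combine.

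The gain is simplicity. Theorem B improves the bound of [1], but [4] and [5] make fewer calls for large $n$, and they already imply that truncation is avoidable.

**Borrowed ideas.** Tracking squared distance to a fixed point is the classical argument for the relaxation method and the perceptron [9, 10]. Playing the positive part of a vector comes from regret matching [11]. Weighting an answer inversely to its size on the active constraints comes from [2, 3]. Kraft, Fadaei and Bichler [12] gave a Euclidean method with $O(n^2/\varepsilon^2)$ calls for convex decomposition, where the target is known and the vectors are bounded.

The additional idea here is to keep the weights on the hyperplane $\sum_jw_j=1-\varepsilon$ and measure their distance to a unit vector, which lies just off that hyperplane.

## 3. Proof of Theorem B

Let $u=(1/n,\dots,1/n)$, let $e_k$ be the $k$-th unit vector, and let $w^+$ be the coordinatewise positive part of $w$. Norms are Euclidean.

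> **Algorithm.** Set $h=\varepsilon/n$, $T=\lceil1/h^2\rceil$ and $w=(1-\varepsilon)u$. For $t=1,\dots,T$:
>
> 1. Let $X_t$ be the oracle's answer to $w^+$.
> 2. Put $a_j=f_j(X_t)$ if $w_j>0$, and $a_j=0$ otherwise. Let $\lambda_t=1/\sum_ja_j$ and $y=\lambda_ta$.
> 3. Replace $w$ by $w'=w-h(y-u)$.
>
> Output the distribution $p$ that picks $X_t$ with probability proportional to $\lambda_t$.

**Proof.** Put $v=(1-\varepsilon)\alpha\nu$, and let $p^*$ be an optimal distribution.

Suppose that $\sum_jw_j=1-\varepsilon$ at the start of a round, as holds initially. Then $w^+\ne0$. Since a maximum is at least an average, the oracle's answer satisfies

$$\langle w,a\rangle=\sum_jw_j^+f_j(X_t)\ \ge\ \alpha\sum_jw_j^+f_j(p^*)\ \ge\ \alpha\nu\sum_jw_j^+\ \ge\ v>0. \tag{1}$$

In particular $a\ne0$, so $y$ is a probability vector. Hence step 3 preserves $\sum_jw_j=1-\varepsilon$, and (1) holds in every round.

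Fix $k$. We have $\langle e_k-w,u\rangle=\varepsilon/n=h$ and $a_k\le f_k(X_t)$. With (1), this gives

$$\langle w-e_k,\ y-u\rangle=\lambda_t\big(\langle w,a\rangle-a_k\big)+h\ \ge\ \lambda_t\big(v-f_k(X_t)\big)+h.$$

Also $\|y-u\|^2=\|y\|^2-1/n\le1$. Expanding the square,

$$\begin{aligned}
\|w'-e_k\|^2-\|w-e_k\|^2&=-2h\langle w-e_k,\ y-u\rangle+h^2\|y-u\|^2\\
&\le\ 2h\lambda_t\big(f_k(X_t)-v\big)-h^2.
\end{aligned}\tag{2}$$

The squared distance $\|w-e_k\|^2$ starts at $1-(1-\varepsilon^2)/n\le1$ and is never negative. Summing (2) over the $T$ rounds therefore gives

$$2h\sum_{t=1}^T\lambda_t\big(f_k(X_t)-v\big)\ \ge\ Th^2-1\ \ge\ 0.$$

This says that $f_k(p)\ge v$. ∎

## 4. Remarks

**Why the size of the objectives does not matter.** The gap $\varepsilon$ between the coordinate sums of $w$ and $e_k$ contributes $-2h^2$ to (2), whatever the oracle returns. Half of this pays for the second-order term. The other half accumulates and pays for the initial distance after $1/h^2$ rounds. The conclusion concerns only the sign of a weighted sum, so no bound on the $\lambda_t$ is needed.

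**Applications.** Suppose a class of nonnegative objectives is closed under nonnegative linear combinations. Then any $\alpha$-approximation algorithm for maximizing one member over $\mathcal I$ is an $\alpha$-oracle. Theorem B thus applies directly to linear, monotone submodular and nonnegative submodular objectives. In [1], each of these classes needs its own $(\eta,\gamma)$-reduction, and evaluating the last one requires submodular minimization.

**Exact arithmetic.** The algorithm uses only comparisons and the four arithmetic operations, and it does not need to know $\alpha$. Each increment $h(y-u)$ is determined by $\varepsilon$, the values $f_j(X_t)$ and the signs of the $w_j$. For rational data, $w$ is thus a sum of at most $T+1$ vectors of polynomial bit length. No rounding analysis is needed.

## Appendix. The original iteration

Section 3 does not depend on this appendix. Here we check that the specific iteration of [1] achieves the guarantee of Theorem A. The argument is a shortened form of theirs, with a direct count in place of the minimax step.

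Let $Y_k$ be the oracle's answer for $q=e_k$ and $\eta=\infty$, and let $b=\min_kf_k(Y_k)$. The parameters of [1] are

$$\delta=\frac\varepsilon3,\qquad \eta=\frac{nb}{\alpha\gamma\delta},\qquad T=\Big\lceil\frac{n^2\ln n}{\alpha\gamma\delta^3}\Big\rceil.$$

Write $g_j=f_j^\eta$. The definition of a reduction gives $0\le g_j\le\min\{f_j,\eta\}$.

The iteration starts with $\omega=(1,\dots,1)$. In round $t$, it queries the oracle for $g_1,\dots,g_n$ at $q=\omega/\sum_j\omega_j$ and receives $X_t$. It then multiplies each $\omega_j$ by $(1-\delta)^{g_j(X_t)/\eta}$. The output $p$ picks $X_t$ for a uniformly random $t$. In total there are $n+T$ calls, as required.

**Claim.** *For every $k$, $f_k(p)\ge(\alpha-\varepsilon)\nu$.*

**Proof.** The oracle guarantee gives $b\ge\alpha\nu$. Picking one of $Y_1,\dots,Y_n$ uniformly gives $\nu\ge b/n$. Hence

$$\gamma\eta\ge\frac{n\nu}{\delta}\qquad\text{and}\qquad\frac{\eta\ln n}{\delta T}\le\delta\nu. \tag{3}$$

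In a given round, let $M=\max_X\sum_jq_jg_j(X)$. Averaging over an optimal distribution shows that the indices $j$ with $g_j=f_j$ on all of $\mathcal I$ have total $q$-mass at most $M/\nu$. Every other $j$ has $g_j(X)>\gamma\eta$ for some $X\in\mathcal I$, so $q_j\le\delta M/(n\nu)$ by (3). Adding the masses gives $1\le(1+\delta)M/\nu$, and so $M\ge(1-\delta)\nu$.

Since $(1-\delta)^x\le1-\delta x$ on $[0,1]$, each round multiplies $\sum_j\omega_j$ by at most

$$1-\delta\alpha M/\eta\ \le\ \exp\big(-\delta(1-\delta)\alpha\nu/\eta\big).$$

Using $1-\delta\ge e^{-\delta/(1-\delta)}$ and $g_k\le f_k$, the final weights satisfy

$$\exp\Big(-\frac{\delta Tf_k(p)}{(1-\delta)\eta}\Big)\ \le\ \omega_k\ \le\ \sum_j\omega_j\ \le\ n\exp\Big(-\frac{\delta T(1-\delta)\alpha\nu}{\eta}\Big).$$

Taking logarithms and applying (3),

$$f_k(p)\ \ge\ (1-\delta)^2\alpha\nu-\frac{\eta\ln n}{\delta T}\ \ge\ (\alpha-3\delta)\nu=(\alpha-\varepsilon)\nu.\qquad∎$$
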